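\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\tau_{\mathrm{path}}}
\newcommand{\tr}{\tau_{\mathrm{tree}}}
\newcommand{\tg}{\tau_{\mathrm{graph}}}

\title{Fractional Cascading on Axis-aligned Subdivisions\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional cascading searches for one value in the catalogs of $k$ connected vertices of a
bounded-degree graph in $O(\log n+k)$ time. Chazelle and Liu proved that it has no efficient
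analogue for general planar subdivisions. Afshani and Cheng showed that axis-aligned planar
subdivisions cost only $\Theta(\sqrt{\log n})$ per catalog, and asked what happens in higher
dimensions. There, both ingredients of their solution are missing: cuttings of linear size do
not exist, and for $d\ge4$ the known near-linear-size structures do not search even one catalog
in logarithmic time.

We determine the query time in every fixed dimension $d\ge2$. If each catalog is a set of
disjoint boxes in $\R^d$, then a pointer machine with $O(n\log^{d-1+\eps}n)$ space can locate
a point in $k$ connected catalogs in
\[
O\big(k^{1-1/(d-1)}\log n+k\log^{1-1/d}n\big)
\]
time. This is optimal for every $k\le\sqrt n$, even if the space is allowed to grow to
$n2^{\delta\log^{1-1/d}n}$ for a small constant $\delta>0$. Fractional cascading therefore
works in every dimension, and it saves a factor of exactly $\Theta(\log^{1/d}n)$ on long
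queries. For catalog paths and trees we obtain better bounds, which are also optimal outside
a narrow range of $k$. The main new tool is a replacement for cuttings, which uses iterative
reweighting to reduce a query to a constant number of small subproblems.
\end{abstract}

\section{Introduction}

Geometric data structures often search for the same query in many unrelated sets. Chazelle and
Guibas~\cite{CG} showed that for ordered sets the repetition is almost free. If the sets, called
\emph{catalogs}, sit at the vertices of a bounded-degree graph and have total size $n$, then
linear space suffices to find the predecessor of a value in $k$ connected catalogs in
$O(\log n+k)$ time.

The natural next step is to let the catalogs be subdivisions and the query a point. Chazelle and
Liu~\cite{CL} proved that already in the plane, constant time per catalog requires nearly
quadratic space on a pointer machine. Afshani and Cheng~\cite{AC} found that axis-aligned
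subdivisions escape this bound. They cost $O(\sqrt{\log n})$ per catalog with linear space, and
this is optimal.

Afshani and Cheng posed the extension to higher dimensions as an open problem. Their method
replaces each catalog by a much smaller cutting, searches many cuttings at once, and finishes
with an optimal point location query in one conflict list per catalog. Neither end of this
method is available in $\R^d$. The complement of $n$ disjoint boxes in $\R^3$ may need
$\Omega(n^{3/2})$ boxes~\cite{PY}, so cuttings of linear size do not exist. Moreover, the best
known bound for point location among disjoint boxes with linear space is
$O(\log^{d-2}n)$ for $d\ge3$~\cite{CNRT}. One might thus expect the cost per catalog to be a
power of $\log n$ that grows with $d$. We show that it is $\Theta(\log^{1-1/d}n)$, which is
sublogarithmic in every dimension.

\paragraph{The problem definition}
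Fix $d\ge2$. A \emph{box} is a product of $d$ half-open intervals $[a,b)$; other boundary
conventions are handled by symbolic perturbation. The input is a connected graph $G$ of bounded
degree. Each vertex has a catalog, which is a nonempty set of pairwise disjoint boxes in $\R^d$
that need not fill the space. The total number of boxes is $n$. A query is a point $q$ and a
connected subgraph $\pi$ with $k$ vertices, given by a spanning tree. For each vertex of $\pi$ we
must report the box of its catalog that contains $q$, if there is one.

Logarithms are binary, we write $L=\log n$, and we assume that $n$ is large. Constants may depend
on $d$, on the degree of $G$, and on a fixed $\eps>0$.

\subsection{Related Work}

Two other ways around the bound of Chazelle and Liu are known. Chan and Zheng~\cite{CZ} cascade
arrangements of lines, where quadratic space is natural. Afshani, Nekrich and Staals~\cite{ANS}
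treat lower envelopes of planes in $\R^3$, with query time $O(\log n+k\sqrt{\log n})$. We know of
no earlier bounds for catalogs of boxes in dimension three or more, other than those obtained
from point location and rectangle stabbing.

The case $k=1$ is orthogonal point location. Edelsbrunner, Haring and Hilbert~\cite{EHH} achieved
query time $O(\log^{d-1}n)$ with linear space. In $\R^3$, Rahul~\cite{Rahul} obtained
$O(\log^{3/2}n)$, and Chan, Nekrich, Rahul and Tsakalidis~\cite{CNRT} obtained $O(\log n)$ on an
arithmetic pointer machine. The latter result gives the bound $O(\log^{d-2}n)$ quoted above. For
overlapping boxes, Afshani, Arge and Larsen~\cite{AAL} showed that the query time must grow by
roughly a logarithmic factor with each dimension.

\subsection{Our Results}

Define three costs per catalog:
\[
\tp=\frac{L}{k^{1/(d-1)}},\qquad
\tr=\tp+\min\Big\{L^{1-1/d},\frac{L}{k^{1/d}}\Big\},\qquad
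\tg=\tp+L^{1-1/d}.
\]

\begin{theorem}\label{thm:upper}
A pointer machine with $O(nL^{d-1+\eps})$ space can answer queries in the following worst-case
times.
\begin{enumerate}
\item[(a)] If $G$ is a path: $O(k\tp+k\log^2L)$, and $O(k)$ when $k\ge L^{d-1}$.
\item[(b)] If $G$ is a tree and $\pi$ is a path: $O(k\tr+k\log^2L)$, and $O(k)$ when $k\ge L^d$.
\item[(c)] For arbitrary $G$ and $\pi$: $O(k\tg)=O(k^{1-1/(d-1)}L+kL^{1-1/d})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $\delta>0$ such that the following holds for $1\le k\le\sqrt n$. Let $\tau$
be $\tp$, $\tr$ or $\tg$ in setting (a), (b) or (c) respectively. Any pointer machine structure
that uses at most $n2^{\delta\tau}$ space on inputs with at most $n$ boxes needs
$\Omega(k+k\tau)$ time for some query with at most $k$ vertices. The bound for (c) holds even if
$\pi$ must be a path, and also if $G$ must be a tree. In the hard inputs, $G$ has degree at most
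four and every catalog is a uniform grid.
\end{theorem}

\begin{table}[h]
\centering
\setlength\extrarowheight{3pt}
\caption{Our results. The space is $O(nL^{d-1+\eps})$ throughout, and $L'=L/\log^2L$.}
\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Graph}&\textbf{Query}&\textbf{Query Time}&\textbf{Tight?}\\\hline
Path&Path&$O(k\tp+k\log^2L)$, or $O(k)$&yes, unless $L'^{\,d-1}<k<L^{d-1}$\\\hline
Tree&Path&$O(k\tr+k\log^2L)$, or $O(k)$&yes, unless $L'^{\,d}<k<L^{d}$\\\hline
Tree&Subtree&$O(k^{1-1/(d-1)}L+kL^{1-1/d})$&yes\\\hline
Graph&Path / Subgraph&$O(k^{1-1/(d-1)}L+kL^{1-1/d})$&yes\\\hline
\end{tabular}
\end{table}

Table~\ref{tab} summarizes the bounds. The cost $\log^{1-1/d}n$ per catalog equals the constant of
Chazelle and Guibas for $d=1$ and the $\sqrt{\log n}$ of Afshani and Cheng for $d=2$. From $d=3$
on there is also a new effect. The start-up cost is no longer an additive $O(\log n)$, since
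searching $k$ catalogs takes $\Omega(k^{1-1/(d-1)}\log n)$ time even when they form a path. For
example, locating a point in $k\le\log n$ overlaid subdivisions of $\R^3$ takes
$\Theta(\sqrt k\log n)$ time. For $k=1$ we get $O(\log n)$ time in every dimension.

The results have two limitations. The space is near-linear rather than linear, so for $d=2$ the
structures of~\cite{AC} are smaller. Also, a catalog is measured by its number of boxes, as is
usual in orthogonal point location, so non-convex cells must first be cut into boxes.

\paragraph{Techniques}
Write the coordinates with $t$ digits each. Seen from $q$, the box containing $q$ then has one of
$(t+1)^d$ shapes, and a stabbing structure in effect tries them all. We use disjointness instead.
If one box runs through a cell in some directions and another runs through it in the remaining
directions, then the two intersect. So one stored bit rules out a whole family of shapes. We can
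afford such bits only near cells that contain many corners, but a cell with few corners is itself
a small subproblem. We show that $O(\log t)$ well-chosen cells always leave $O(1)$ small
subproblems, with a constant that does not depend on $t$.

Several ideas come from earlier work. Chan et al.~\cite{CNRT} use disjointness in a related way
to separate long boxes from short ones along one axis. Our Lemma~\ref{lem:center} was suggested
by the box covering theorem of B\'ar\'any and Lehel~\cite{BL} and its proof by
$\eps$-nets~\cite{ABKKW}. The reweighting follows Clarkson~\cite{Clarkson} and Br\"onnimann and
Goodrich~\cite{BG}. Building one stabbing structure for each short walk in $G$ is due to Afshani
and Cheng~\cite{AC}, and our hard instances extend theirs.

\section{Preliminaries}

\subsection{Geometric Preliminaries}\label{sec:grid}

Consider $N$ boxes, and integers $B\ge2$ and $t\ge1$ with $B^t\ge2N+1$. On each axis the
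endpoints of the boxes cut the line into at most $2N+1$ intervals. Number these from $0$, and
append empty intervals until there are $B^t$. A point now becomes an integer vector, and the side
$\sigma_i$ of a box $\sigma$ becomes a run of consecutive integers. The first and last integers
of this run are its \emph{ends}. A \emph{corner} of $\sigma$ is an integer vector whose $i$-th
coordinate is an end of $\sigma_i$ for every $i$.

For $0\le j\le t$, a \emph{$j$-interval} is a set $\{xB^{t-j},\dots,(x+1)B^{t-j}-1\}$ with
$0\le x<B^j$. The $t$-intervals are singletons, and we also call them $(t+1)$-intervals. A
\emph{cell of level} $m\in\{0,\dots,t+1\}^d$ is a product of one $m_i$-interval for each $i$. We
regard the level as part of the cell, and write $C(q,m)$ for the cell of level $m$ containing
$q$. Every cell corresponds to a possibly empty box of $\R^d$, so a query can test membership by
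comparing real coordinates.

Let $\Lambda=\{0,\dots,t\}^d$. Levels are compared coordinatewise, $\one$ is the all-ones vector,
and $e_i$ is the $i$-th unit vector. For $A\subseteq[d]=\{1,\dots,d\}$, a box $\sigma$
\emph{spans a cell $C$ in $A$} if it meets $C$ and $\sigma_i\supseteq C_i$ for all $i\in A$.

\begin{definition}
Let $q\in\sigma$. The \emph{shape} of $\sigma$ at $q$ is the vector $\ell\in\Lambda$ in which
$\ell_i$ is the largest $j\le t$ such that the $j$-interval containing $q_i$ contains an end of
$\sigma_i$.
\end{definition}

\begin{observation}\label{obs}
Let $\sigma$ have shape $\ell$ at $q$, and let $m\in\Lambda$.
\begin{enumerate}
\item[(i)] If $m\le\ell$, then $C(q,m)$ contains a corner of $\sigma$.
\item[(ii)] If $\ell_i\le m_i$ for all $i\in A$, then $\sigma$ spans $C(q,m+\one)$ in $A$.
\end{enumerate}
\end{observation}
\begin{proof}
In (i), each side of the cell contains an end. In (ii), take $i\in A$. The $i$-th side of the cell
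contains $q_i\in\sigma_i$. It is either the singleton $\{q_i\}$ or contains no end of $\sigma_i$,
so it lies inside $\sigma_i$.
\end{proof}

We use two classical facts. By the theorem of Erd\H{o}s and Szekeres~\cite{ES}, any sequence of
$x^2+1$ distinct numbers has a monotone subsequence of length $x+1$. The second fact is the
$\eps$-net theorem for orthants, which have VC-dimension $d$.

\begin{lemma}[Haussler and Welzl~\cite{HW}]\label{lem:net}
For every $\rho>0$ there is a number $b(d,\rho)$ such that every nonempty finite multiset
$Y\subset\R^d$ has a subset of size at most $b(d,\rho)$ that meets every orthant $\{y:y\le x\}$
containing at least $\rho|Y|$ points of $Y$.
\end{lemma}

\subsection{Rectangle Stabbing}

\begin{lemma}[Afshani, Arge and Larsen~\cite{AAL}]\label{lem:stab}
Let $H\ge2$. Any $N$ boxes in $\R^d$, possibly overlapping, can be stored on a pointer machine in
$O(NH\log^{d-2}N)$ space so that the $z$ boxes containing a query point can be reported in
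$O(\log N\,(1+\log N/\log H)^{d-2}+z)$ time.
\end{lemma}

\subsection{A Pointer Machine Lower Bound Framework}

For the lower bounds, a data structure is a directed graph with $S$ nodes and constant out-degree.
Each node holds at most one box. A query starts with the nodes that represent the vertices of
$\pi$ and with a fixed root. It follows pointers, and must visit a node holding each box that it
reports. Its time is the number of nodes that it starts with or visits, and all other computation
is free. We use the following form of the arguments of Chazelle~\cite{Chazelle} and
Afshani~\cite{Afshani}. A proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:frame}
Mark some of the input boxes. Suppose that a random query always reports exactly $z\ge2$ marked
boxes, and that any two marked boxes are reported together with probability at most $v$. Then a
structure with $S$ nodes that answers each of these queries in time $T$ satisfies
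$S\,v\,2^{O(1+T/z)}\ge z/4$.
\end{lemma}

\section{A Replacement for Cuttings}

\subsection{Heavy Cells and Probes}\label{sec:records}

Consider one catalog with $N$ boxes, a system of cells as in Section~\ref{sec:grid}, and a
threshold $K$ with $1\le K<N$. The cells may have been defined from a larger set of boxes that
includes the catalog.

The \emph{list} of a cell consists of the boxes of the catalog that have a corner in it. A cell
with level in $\Lambda$ is \emph{heavy} if its list has more than $K$ boxes, and \emph{light}
otherwise. The cell of level $0$ is heavy. If $C(q,m)$ is heavy and $m'\le m$, then $C(q,m')$ is
heavy.

Let $C$ be a light cell of level $m$, and let $i$ be the last index with $m_i>0$. We call $C$
\emph{terminal} if the cell of level $m-e_i$ containing it is heavy. The terminal cells will play
the role of conflict lists.

For each heavy cell $M$ of level $m$, and each cell $M'\subseteq M$ of level $m+\one$, we create
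a \emph{record} of constant size. It holds:
\begin{itemize}
\item a pointer to the box of the catalog that contains $M'$, if there is one;
\item for each $A\subseteq[d]$, a bit telling whether some box of the catalog spans $M'$ in $A$;
\item for each $i$ with $m_i<t$, a pointer to the cell of level $m+e_i$ containing $M'$, if that
cell is terminal.
\end{itemize}
For a query point $q$, a \emph{probe} at $m\in\Lambda$ returns the record of $C(q,m+\one)$ if
$C(q,m)$ is heavy, and returns ``light'' otherwise.

\begin{lemma}\label{lem:count}
There are at most $2^d(t+1)^dB^dN/K$ records. Each box is in the lists of at most
$D=2^dd(t+1)^{d-1}$ terminal cells.
\end{lemma}
\begin{proof}
A box has at most $2^d$ corners, and the cells of one level are disjoint. So each of the
$(t+1)^d$ levels has at most $2^dN/K$ heavy cells, and each of these gives at most $B^d$ records.

Next fix a corner $p$, an index $i$, and values $m_1,\dots,m_{i-1}$. The cells
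$C(p,(m_1,\dots,m_{i-1},j,0,\dots,0))$ are nested as $j$ grows, so at most one of them is light
and has a heavy predecessor. Hence $p$ lies in at most $\sum_{i=1}^d(t+1)^{i-1}$ terminal cells.
\end{proof}

\subsection{Selecting a Constant Number of Subproblems}

For $m\in\Lambda$ and $A\subseteq[d]$, put $\bar A=[d]\setminus A$ and
\[
U(m)=\{\ell\in\Lambda:\ell\ge m\},\qquad
X(m,A)=\{\ell\in\Lambda:\ell_i\le m_i\text{ for all }i\in A\}.
\]
If a probe at $m$ returns ``light'', it gives a small subproblem that handles all shapes in
$U(m)$. If it returns a record, it will let us discard $X(m,A)$ or $X(m,\bar A)$. The next lemma
finds a probe for which every outcome is useful.

\begin{lemma}\label{lem:center}
There is a constant $c=c(d)>0$ with the following property. For every $t$ and every nonnegative
weight function on $\Lambda$ of total weight $W>0$, there are $m\in\Lambda$ and $A\subseteq[d]$
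such that each of $U(m)$, $X(m,A)$ and $X(m,\bar A)$ has weight at least $cW$.
\end{lemma}
\begin{proof}
Let $E=2^{2^{d-1}}+1$, $Q=2dE$ and $c=1/(2Q^d)$. Draw $\ell\in\Lambda$ with probability
proportional to its weight, and add to it a uniform vector from $[0,1)^d$. The resulting point
$x\in[0,t+1)^d$ has continuous marginals, and $\ell=\lfloor x\rfloor$. Cut each axis into $Q$
half-open intervals of probability $1/Q$. Call a box of the resulting grid \emph{popular} if it
has probability at least $c$. The popular boxes have total probability at least $1/2$.

Choose a maximal family of popular boxes in which no two use the same interval on any axis. The
grid boxes that share an interval with a given one have total probability at most $d/Q$. By
maximality, the family has at least $Q/(2d)=E$ members. Sort it along the first axis, and apply
the Erd\H{o}s--Szekeres theorem to each of the other $d-1$ axes in turn. This leaves three boxes
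$Z_1,Z_2,Z_3$ such that $Z_2$ lies between $Z_1$ and $Z_3$ on every axis.

Let $\mu$ be the lower corner of $Z_2$, and put $m=\lfloor\mu\rfloor\in\Lambda$. Let $A$ be the
set of axes on which $Z_1$ precedes $Z_2$. On the axes in $\bar A$, the box $Z_3$ precedes $Z_2$.
Therefore $x\in Z_2$ implies $\ell\in U(m)$, while $x\in Z_1$ implies $\ell\in X(m,A)$ and
$x\in Z_3$ implies $\ell\in X(m,\bar A)$. Each of these three events has probability at least $c$.
\end{proof}

\begin{lemma}[Selection]\label{lem:select}
There is a constant $b$, depending only on $d$, for which the following holds. Using
$O(\log(t+1))$ probes, we can either find the box containing $q$, or find at most $b$ terminal
cells such that the box containing $q$, if it exists, is in the list of one of them. The strategy
is a decision tree of size $(t+1)^{O(1)}$ that depends only on $d$ and $t$.
\end{lemma}
\begin{proof}
Give every shape in $\Lambda$ weight $1$, and let $Y$ be an empty multiset. Perform
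$R=\lceil(4d/c)\log(t+1)\rceil$ rounds, stopping with no cells if the total weight ever becomes
zero. In each round, take $m$ and $A$ from Lemma~\ref{lem:center} for the current weights, and
probe at $m$. Write $M'=C(q,m+\one)$. There are three cases.
\begin{enumerate}
\item The probe returns ``light''. Add $m$ to $Y$, and halve the weights in $U(m)$.
\item The record points to a box containing $M'$. Report that box and stop.
\item Otherwise there is an $A'\in\{A,\bar A\}$ such that no box spans $M'$ in $A'$. Read such an
$A'$ from the record, and set the weights in $X(m,A')$ to zero.
\end{enumerate}
To justify case 3, suppose that $\sigma$ spans $M'$ in $A$ and $\sigma'$ spans $M'$ in $\bar A$.
On each axis, one of the two boxes contains the side of $M'$ and the other meets it. So $\sigma$
and $\sigma'$ intersect, and by disjointness they are equal. This box contains $M'$, which is
case 2.

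Each completed round multiplies the total weight by at most $1-c/2\le2^{-c/2}$. Suppose that $q$
lies in a box $\sigma$ of the catalog, with shape $\ell$, and that case 2 never occurs. By
Observation~\ref{obs}(ii), case 3 never erases the weight of $\ell$. So all $R$ rounds are
performed, and the final weight of $\ell$ is $2^{-h}$, where $h$ is the number of $m\in Y$ with
$m\le\ell$, counted with multiplicity. Thus
\[
2^{-h}\le(t+1)^d\,2^{-cR/2}\le2^{-cR/4}.
\]
It follows that $h\ge cR/4$. In particular $h>0$ and $h\ge(c/4)|Y|$.

If $Y$ is empty, we return no cells. Otherwise apply Lemma~\ref{lem:net} to $Y$ with $\rho=c/4$.
This gives a subset $Y'$ of size at most $b=b(d,c/4)$, chosen without knowledge of $\ell$, that
contains some $m\le\ell$.

It remains to pass from light cells to terminal cells. For each $m\in Y'$, consider the sequence
of levels that goes from $0$ to $m$ in unit steps, raising the first coordinate to $m_1$, then the
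second to $m_2$, and so on. It has at most $dt$ steps. The corresponding cells containing $q$ are
nested, the first is heavy, and the last is light. Binary search finds the last heavy one with
$O(\log(t+1))$ probes. The next cell $C(q,m')$ is terminal, and the record returned for the last
heavy level points to it. We return these at most $b$ cells. If $m\le\ell$, then $m'\le\ell$, so
$\sigma$ is in the list of $C(q,m')$ by Observation~\ref{obs}(i).

Each probe has at most four outcomes that affect the strategy. The weights, the set $Y'$ and the
next probe depend only on earlier outcomes. The whole strategy can therefore be precomputed as a
decision tree of depth $O(\log(t+1))$ and constant degree.
\end{proof}

\subsection{A Single Catalog}

Because $b$ does not depend on $t$, taking $t$ to be a large constant already gives optimal point
location.

\begin{theorem}\label{thm:single}
Any $N\ge2$ disjoint boxes in $\R^d$ can be stored on a pointer machine in
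$O(N\log^{d-1+\eps}N)$ space so that the box containing a query point can be found in $O(\log N)$
time.
\end{theorem}
\begin{proof}
Let $t\ge2b(d+2)$ be a constant, and put $\gamma=(d+2)/t$, so that $b\gamma\le1/2$. If $N$ is
below a suitable constant, we scan the boxes. Otherwise let $B=\lceil(2N+1)^{1/t}\rceil$ and
$K=B^{d+1}\le N^\gamma$. Build the records, of which there are $O(N)$ by Lemma~\ref{lem:count}.
Recurse on the list of each terminal cell.

The records of one level belong to distinct cells of one grid. Their sides on any axis are
therefore equal or disjoint. We store them in a search tree on the first side, whose leaves hold
search trees on the second side, and so on. This takes linear space, and a probe takes $O(\log N)$
time. By Lemma~\ref{lem:select}, the query time for at most $N$ boxes satisfies
\[
T(N)\le O(\log N)+b\,T(N^\gamma).
\]
Since $b\gamma\le1/2$, we get $T(N)=O(\log N)$.

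The recursion has depth at most $\log\log N/\log(1/\gamma)+1$. By Lemma~\ref{lem:count}, the
subproblems at depth $j$ have total size at most $ND^j$. The space is thus
$O(N(\log N)^{\log D/\log(1/\gamma)})$. The exponent tends to $d-1$ as $t\to\infty$, so it is at
most $d-1+\eps$ when $t$ is large enough.
\end{proof}

\subsection{Blocks of Catalogs}

We now let $t$ grow with $n$, and share the cost of the probes among many catalogs. A \emph{block}
is a list of at most $\kappa$ vertices of $G$, with repetitions allowed. Its entries carry distinct
integers below $\kappa$, called \emph{positions}.

\begin{lemma}\label{lem:block}
Let $s$ be an integer with $\log L\le s=O(L)$, and put $B=2^s$ and
$t=\lceil\log(2n+1)/s\rceil$. Suppose we are given blocks with $\kappa\le2L^d$, in which each
vertex occurs at most $B^a$ times in total, where $a$ is a constant. Put $K=B^{3d+a+1}$, and call
a catalog \emph{large} if it has more than $K$ boxes. There is a structure of size
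$O(nL^{d-1+\eps})$ with the following properties.
\begin{enumerate}
\item[(i)] A point $q$ can be located in any catalog that is not large in $O(s)$ time.
\item[(ii)] A block that contains a large catalog can be \emph{opened} for $q$ in $O(Lt^{d-2})$
time. After that, $q$ can be located in the catalog at any given position of the block in
$O(s+\log^2L)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Define one system of cells from all $n$ boxes. For each large catalog, build the records and
terminal cells of Section~\ref{sec:records} with threshold $K$. Apply Theorem~\ref{thm:single} to
the list of each terminal cell, and to each catalog that is not large. All these sets have at most
$K$ boxes, so each is searched in $O(\log K)=O(s)$ time. This proves (i). By
Lemma~\ref{lem:count} and $ts=O(L)$, the space used for these sets is
\[
O(nt^{d-1}s^{d-1+\eps})=O(nL^{d-1+\eps}).
\]

Fix a block $\beta$ that contains a large catalog. Call a cell \emph{$\beta$-heavy} if it is heavy
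for some large catalog of $\beta$. The \emph{column} of $m\in\Lambda$ is $(m_1,\dots,m_{d-1})$. A
cell $M'$ of level $m+\one$ is a \emph{guard} of this column if
\begin{itemize}
\item the cell of level $m$ containing $M'$ is $\beta$-heavy, and
\item either $m_d=t$, or the cell of level $m+e_d$ containing $M'$ is not $\beta$-heavy.
\end{itemize}
Fix $q$ and a column. If no level $m$ in the column makes $C(q,m)$ $\beta$-heavy, then $q$ lies in
no guard of the column. Otherwise these levels are exactly those with $m_d\le j$, for some $j$.
Then $q$ lies in exactly one guard of the column, the one with $m_d=j$. For every $m$ in the
column with $m_d\le j$, the cell $C(q,m+\one)$ contains this guard and is therefore determined by
it. We give the guard a balanced search tree, keyed by a position of $\beta$ and a value
$m_d\le j$. The tree points to the corresponding record whenever that record exists, and has size
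$O(\kappa t)$. Finally, we store the guards of $\beta$ in the structure of Lemma~\ref{lem:stab}
with $H=B$.

To bound the space, note that $L\le B$ and $t+1=O(B)$. By Lemma~\ref{lem:count}, there are
$O(nB^{2d}/K)$ records over all catalogs. Each guard of $\beta$ is the cell of a record of a
catalog in $\beta$, so there are $O(nB^{2d+a}/K)$ guards over all blocks. A guard uses
$O(\kappa t+BL^{d-2})=O(B^{d+1})$ space. By the choice of $K$, the total is $O(n)$. The decision
tree of Lemma~\ref{lem:select} is stored once, and its size is $L^{O(1)}=O(n)$.

To open $\beta$, report the at most $(t+1)^{d-1}$ guards containing $q$, and insert them into a
search tree keyed by column. Since $t\log(t+1)=O(L)$, this takes
\[
O\big(Lt^{d-2}+t^{d-1}\log(t+1)\big)=O(Lt^{d-2})
\]
time. A probe at $m$ in a large catalog of $\beta$ now consists of finding the guard for the
column of $m$ and searching its tree. If the guard or the entry is missing, the answer is
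``light''. So a probe costs $O(\log L)$. Lemma~\ref{lem:select} makes $O(\log L)$ probes, after
which we search at most $b$ lists in $O(s)$ time each. This proves (ii).
\end{proof}

Below we use Lemma~\ref{lem:block} for $O(\log L)$ different values of $\kappa$. Applying it with
$\eps/2$ in place of $\eps$ keeps the total space at $O(nL^{d-1+\eps})$.

\section{Queries on Catalog Paths}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:pathup}
If $G$ is a path, then with $O(nL^{d-1+\eps})$ space a query takes $O(k\tp+k\log^2L)$ time when
$k\le L^{d-1}$. With $O(nL^{d-2})$ space, every query takes $O(L^{d-1}+k)$ time.
\end{lemma}
\begin{proof}
For each power of two $\kappa\le2L^{d-1}$, cut $G$ into blocks of $\kappa$ consecutive vertices,
the last one possibly shorter. Apply Lemma~\ref{lem:block} with
$s=\lceil L/\kappa^{1/(d-1)}+\log L\rceil$, so that $t=O(\kappa^{1/(d-1)})$. A query uses the
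smallest $\kappa\ge k$ and meets at most two blocks. Its cost is
\[
O\big(Lt^{d-2}+k(s+\log^2L)\big)=O(k\tp+k\log^2L).
\]

For the second bound, cut $G$ into runs of $\lceil L^{d-1}\rceil$ vertices. Store all boxes of each
run using Lemma~\ref{lem:stab} with $H=2$. Each catalog contributes at most one output box, so a
run is searched in $O(L^{d-1})$ time. A query meets $O(1+k/L^{d-1})$ runs, and we discard the
output that comes from vertices outside $\pi$.
\end{proof}

\subsection{The Lower Bound}

All our hard instances follow one scheme. Let $2\le k\le\sqrt n$, and let $s\ge1$ be an integer.
Put
\[
\lambda=\Big\lfloor\log\frac n{3k}\Big\rfloor\ge\frac L3,\qquad
u=\Big\lfloor\frac{\lambda}{2ds}\Big\rfloor,\qquad
\eta=\frac1{12d}.
\]
We will often use the following consequence of these definitions:
\begin{equation}\label{eq:u}
\text{if } x\ge1 \text{ and } s\le\eta L/x, \text{ then } u\ge x.
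\end{equation}

\begin{definition}
A \emph{layout} consists of a graph $G$, a random connected subgraph $\pi$ with at most $k$
vertices that is determined by fair coin flips, sets of coins $I_1,\dots,I_g$, and an integer $P$,
subject to the following conditions.
\begin{enumerate}
\item For each \emph{stage} $j\le g$ and each outcome of the coins in $I_j$, the graph has a path
of $P$ vertices, called a \emph{track}. The tracks are disjoint and contain at least a third of
the vertices of $G$.
\item In each stage $j$, the query $\pi$ contains the track for the actual outcome of $I_j$, and
meets no other track of that stage.
\item $|I_j|\le\lambda/2$ for all $j$, and $|I_{j'}\setminus I_j|\ge s$ whenever $j<j'$.
\item $P\le u^{d-1}$ and $gP\ge\max\{2,k/6\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:layout}
Given a layout, we can attach uniform grids with at most $n$ boxes in total to the vertices of $G$
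so that every structure with at most $n2^{s/2}$ nodes needs $\Omega(ks)$ time for some query
$(q,\pi)$.
\end{lemma}
\begin{proof}
Choose distinct vectors $y^1,\dots,y^P\in\{0,\dots,u-1\}^{d-1}$. Consider the $p$-th vertex of a
track in stage $j$, and write $y=y^p$. Its catalog is the uniform grid on $[0,1)^d$ whose boxes
have side lengths
\[
2^{-sy_1},\ \dots,\ 2^{-sy_{d-1}},\ 2^{-(\lambda-|I_j|-s\sum_iy_i)}.
\]
This is well defined because $|I_j|$ and $s\sum_iy_i$ are both at most $\lambda/2$. Mark all these
boxes. A vertex outside the tracks gets the single unmarked box $[0,1)^d$.

A pair $(j,p)$ accounts for $2^{|I_j|}$ vertices with $2^{\lambda-|I_j|}$ boxes each. So there are
$z2^\lambda$ marked boxes, where $z=gP\le k$. The total number of boxes is at most
$3z2^\lambda\le n$. Also $z2^\lambda\ge(k/6)\cdot n/(6k)=n/36$.

Choose $q$ uniformly from $[0,1)^d$, independently of the coins. Every query reports exactly $z$
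marked boxes. View the coins and the binary digits of $q$ as independent fair bits. A marked box
is reported precisely when a certain set $J$ of $\lambda$ bits takes prescribed values. The set $J$
consists of $I_j$ and some leading digits of each coordinate, and it depends only on $(j,p)$.

Two boxes with the same $(j,p)$ are never reported together. Take two boxes with different pairs,
and let $J$ and $J'$ be their sets of bits. If the stages differ, one of these sets contains at
least $s$ coins that the other lacks. If the indices $p$ differ, one of them contains at least $s$
digits of some coordinate that the other lacks. In both cases $|J\cup J'|\ge\lambda+s$. So the two
boxes are reported together with probability at most $v=2^{-\lambda-s}$.

Lemma~\ref{lem:frame} now gives
\[
2^{O(1+T/z)}\ge\frac{z2^{\lambda+s}}{4S}\ge\frac{2^{s/2}}{144}.
\]
If $s$ exceeds a suitable constant, this implies $T=\Omega(zs)$. Otherwise the same conclusion
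follows from $T\ge z$. Since $z\ge k/6$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pathlow}
If $s=\lfloor\eta L/k^{1/(d-1)}\rfloor\ge1$, there is a layout in which $G$ is a path.
\end{lemma}
\begin{proof}
Let $\pi=G$ be a single track, with $g=1$, $I_1=\emptyset$ and $P=k$. By~\eqref{eq:u} we have
$u^{d-1}\ge k$.
\end{proof}

\section{Path Queries on Catalog Trees}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:treeup}
If $G$ is a tree, then with $O(nL^{d-1+\eps})$ space a path query takes
$O(k^{1-1/d}L+k\log^2L)$ time when $k\le L^d$, and $O(k)$ time when $k\ge L^d$.
\end{lemma}
\begin{proof}
Root the tree. For each power of two $\kappa\le2L^d$, put $s=\lceil L/\kappa^{1/d}+\log L\rceil$.
With $B$ and $t$ as in Lemma~\ref{lem:block}, we have $t=O(\kappa^{1/d})$.

The \emph{class} of a vertex is $\lfloor\log_Bx\rfloor$, where $x\le n$ is the number of vertices
in its subtree. Classes lie in $\{0,\dots,t\}$ and do not increase downwards. A \emph{group} is a
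maximal connected set of vertices of equal class. The leaves of a group of class $j$ have disjoint
subtrees, each of size at least $B^j$, inside a subtree of size less than $B^{j+1}$. So a group has
fewer than $B$ leaves.

For every leaf of every group, take the path from the top of the group to that leaf, and cut it
into pieces on which $\lfloor\mathrm{depth}/\kappa\rfloor$ is constant. These pieces are the
blocks, and the position of a vertex is its depth modulo $\kappa$. Each vertex lies in fewer than
$B$ blocks, so Lemma~\ref{lem:block} applies with $a=1$. Each vertex keeps a pointer to one block
containing it. That block also contains all of its ancestors with the same class and the same value
of $\lfloor\mathrm{depth}/\kappa\rfloor$.

A query with $k\le L^d$ uses the smallest $\kappa\ge k$. Split $\pi$ at its highest vertex into two
downward paths. Along each of them, the class takes at most $t+1$ values and
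$\lfloor\mathrm{depth}/\kappa\rfloor$ takes at most two. So $\pi$ splits into $O(t)$ runs on which
both are constant. Each run lies in the block of its lowest vertex, which we open if it contains a
large catalog. The total time is
\[
O\big(t\cdot Lt^{d-2}+k(s+\log^2L)\big)=O(k^{1-1/d}L+k\log^2L).
\]

For $k\ge L^d$, build the second structure of Lemma~\ref{lem:pathup} on each path of the heavy path
decomposition~\cite{ST}. A query meets $O(L)$ of these paths, so it takes
$O(L\cdot L^{d-1}+k)=O(k)$ time.
\end{proof}

\subsection{The Lower Bound}

A \emph{fan} is a complete binary tree with $2^s$ leaves in which every leaf has been replaced by a
track of $P$ vertices. It has $2^s-1$ vertices outside the tracks. Flipping $s$ coins selects a
path with $s+P$ vertices from its root to the end of one track.

\begin{lemma}\label{lem:treelow}
Let $k\ge L^{1-1/d}$. If $s=\lfloor\eta\min\{L^{1-1/d},L/k^{1/d}\}\rfloor\ge1$, there is a layout
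in which $G$ is a tree and $\pi$ is a path.
\end{lemma}
\begin{proof}
Put $g=\min\{\lfloor\lambda/(2s)\rfloor,\lfloor k/(2s)\rfloor\}\ge1$ and
$P=\lfloor k/(2g)\rfloor\ge s$. Stage $1$ is one fan. For $j<g$, attach a new fan of stage $j+1$
below the end of every track of stage $j$. The query is a random root-to-leaf path, and $I_j$
consists of its first $js$ coins.

The query has $g(s+P)\le2gP\le k$ vertices. We have $gP\ge k/4$ and $|I_j|\le gs\le\lambda/2$. It
remains to check that $P\le u^{d-1}$. By~\eqref{eq:u}, both $u\ge L^{1/d}$ and $u\ge k^{1/d}$ hold.
If $g=\lfloor k/(2s)\rfloor$, then $g\ge k/(4s)$, and so $P\le2s\le L^{1-1/d}\le u^{d-1}$.
Otherwise $g=\lfloor\lambda/(2s)\rfloor\ge u$, and so $P\le k/u\le u^{d-1}$.
\end{proof}

\section{Queries on Catalog Graphs and Subgraph Queries}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:graphup}
For any $G$ of bounded degree, with $O(nL^{d-1+\eps})$ space every query takes $O(k\tg)$ time.
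\end{lemma}
\begin{proof}
By Theorem~\ref{thm:single} we may assume that $G$ has an edge. Let $\Delta$ be its maximum degree,
and put $r=L^{1-1/d}$. For each power of two $\kappa\le r$, put
$s=\lceil L/\kappa^{1/(d-1)}\rceil$, so that $t=O(\kappa^{1/(d-1)})$. Since $L/r^{1/(d-1)}=r$, we
have $s\ge r\ge\kappa$. In particular $\log^2L=O(s)$.

The blocks are all walks with $\kappa$ vertices. A vertex occurs in them at most
$\kappa\Delta^{\kappa-1}\le B^a$ times, where $a=\lceil\log(2\Delta)\rceil$. So
Lemma~\ref{lem:block} applies. For each large catalog, we store the walks that start at its vertex
in a trie whose leaves point to the blocks. There are at most $n/K$ large catalogs, so the tries use
$O(n)$ space.

A query uses the largest $\kappa\le\min\{k,r\}$. A depth-first traversal of the spanning tree of
$\pi$ gives a walk with $2k-1$ vertices, which we follow. Catalogs that are not large are searched
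directly. When we reach a large catalog beyond the end of the last opened block, we descend its
trie along the next $\kappa-1$ edges of the walk, continuing arbitrarily if the walk ends. We then
open the block that we reach, and use it for these $\kappa$ steps.

We open $O(k/\kappa)$ blocks. Each costs $O(\kappa+Lt^{d-2})=O(\kappa s)$, and each step of the walk
costs $O(s)$. The total is $O(ks)$, and
$s=O\big(L/\min\{k,r\}^{1/(d-1)}\big)=O(\tg)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Part (a) is Lemma~\ref{lem:pathup}, and part (c) is Lemma~\ref{lem:graphup}. For part (b), use
Lemma~\ref{lem:graphup} when $k\le L$, where $\tr=\tg$. Use Lemma~\ref{lem:treeup} when $k>L$,
where $k\tr\ge k^{1-1/d}L$.
\end{proof}

\begin{remark}
For $d\ge3$, Lemma~\ref{lem:graphup} also holds on demand. That is, $\pi$ may be a walk with $k$
vertices that is revealed step by step, with each catalog answered before the next is named. Treat
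the entire trie of a large catalog as one block. In place of its search tree, let each guard hold a
copy of the trie, in which each node carries the $O(t)$ pointers to records of its end vertex. A
guard then has size $2^{O(\kappa)}t=B^{O(1)}$, which a larger exponent in $K$ absorbs. The query
keeps a finger in the copy of each reported guard. There are $O(t^{d-1})=O(\kappa)=O(s)$ fingers,
so moving all of them costs $O(s)$ per step. Steps $\kappa,\dots,2\kappa-1$ are served with
parameter $\kappa$ until $\kappa$ reaches its largest value, which is then kept. The costs
$O(\kappa^{1-1/(d-1)}L)$ of the initial phases form a geometric series.
\end{remark}

\subsection{The Lower Bound}

\begin{lemma}\label{lem:graphlow}
Let $k\ge L^{1-1/d}$ and $s=\lfloor\eta L^{1-1/d}\rfloor$. There is a layout in which $G$ is a tree,
and there is a layout in which $\pi$ is a path.
\end{lemma}
\begin{proof}
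Put $P=s$ and $g=\lfloor k/(3s)\rfloor$. Then $gP\ge k/6$, and $P\le u^{d-1}$ by~\eqref{eq:u}. Take
$g$ fans, one for each stage. Let $I_j$ be a separate set of $s\le\lambda/2$ coins, used only in the
$j$-th fan.

For the first layout, join the roots of the fans into a path. The query consists of this path and
the selected path in each fan. It has $2gs\le k$ vertices.

For the second layout, close each fan with another complete binary tree whose leaves are the ends
of its tracks. Join the root of this tree to the root of the next fan. The query goes down the
selected path of each fan and then through the closing tree to its root. It is a path with
$3gs\le k$ vertices. In both layouts, each stage has fewer than $2\cdot2^s$ vertices outside its
tracks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound $\Omega(k)$ is the output size. For $k=1$, a query must be able to reach each of $n$ boxes
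from the same starting nodes, which takes $\Omega(L)$ time. So let $k\ge2$, and assume that $\tau$
exceeds a large constant.

The quantity $\tau$ is a sum of at most two terms. If $\tp$ is the largest term, use
Lemma~\ref{lem:pathlow}, whose layout is allowed in every setting. Otherwise $\tp<L^{1-1/d}$, which
means that $k>L^{1-1/d}$. Then use Lemma~\ref{lem:treelow} in setting (b) and
Lemma~\ref{lem:graphlow} in setting (c). In each case $G$ has degree at most four and
$s\ge\eta\tau/4$. With $\delta=\eta/8$, the space is at most $n2^{s/2}$. Lemma~\ref{lem:layout} then
gives query time $\Omega(ks)=\Omega(k\tau)$.
\end{proof}

\section{Open Problems}

The main remaining question is whether the same query times are possible with linear space for
$d\ge3$. The logarithmic factors in our space bound arise because a corner lies in many terminal
cells. The records and guards in Lemma~\ref{lem:block} take only linear space.

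For catalog paths and trees, a gap of up to $(\log\log n)^2$ remains in the two ranges of $k$ listed
in Table~\ref{tab}. It is the cost of the probes.

Finally, it would be interesting to handle axis-aligned subdivisions with non-convex cells, measured
by their number of faces, without cutting them into boxes. Our proof uses the fact that a box
containing $q$ has a corner in every cell around $q$ whose level is at most its shape. We know of no
such statement for general cells.

\appendix
\section{Proof of Lemma~\ref{lem:frame}}\label{app}

Add pointers in both directions between the nodes that represent adjacent vertices of $G$, and from
each of these nodes to the root. The out-degree remains constant. Since $\pi$ is connected, the at
most $T$ nodes used by a query are now spanned by a tree whose edges are directed away from one
node.

Put $h=4T/(z-1)$. Call two marked boxes \emph{close} if, from some node, we can reach a node
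holding the first box and a node holding the second in at most $h$ steps each. There are at most
$S\,2^{O(1+h)}=S\,2^{O(1+T/z)}$ close pairs.

Consider one query. For each of its $z$ marked boxes, choose a node of the tree that holds it, and
list these nodes in preorder. The tree paths between consecutive nodes use each edge at most twice,
so their lengths sum to at most $2T$. Hence at least $(z-1)/2\ge z/4$ of these paths have length at
most $h$. Both ends of such a path can be reached within $h$ steps from their lowest common
ancestor. So every query reports at least $z/4$ close pairs. Each close pair is reported with
probability at most $v$, and taking expectations proves the lemma.\qed

\end{document}
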